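\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{construction}[theorem]{Construction}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\K{\mathbb{K}}
\def\G{\mathbb{G}}
\def\PP{\mathbb{P}}
\def\<{\langle}
\def\>{\rangle}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\an}{an}

\begin{document}

\title[Lifting Superabundant Tropical Curves]{Lifting Superabundant Tropical Curves and Shortest Paths on Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

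\begin{abstract}
Katz gave a necessary condition for a balanced graph to be the tropicalization of an algebraic curve. For trivalent graphs it is empty unless some cycle lies in a hyperplane. We sharpen his condition and extend it to non-planar superabundance, in every genus and dimension: each relation among the cycle equations imposes a parity condition and a well-spacedness condition. For trivalent graphs we prove that our conditions are sufficient wherever they cut out a locus of the expected dimension, and that this hypothesis cannot be dropped. We also answer Katz's question about the converse of his theorem in the negative, in genus two in $\R^3$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\K$ be the completed field of complex Puiseux series. Tropicalization turns a map $f:C^*\to(\K^*)^n$ from a punctured algebraic curve into a balanced piecewise-linear map $\Phi:\Sigma\to\R^n$ from a metric graph. A balanced map that arises in this way is said to \emph{lift}, and one would like to recognize such maps combinatorially.

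Suppose for the moment that $\Sigma$ is trivalent of genus $g$, with set $E$ of bounded edges. Write $u(e)\in N=\Z^n$ for the slope of $\Phi$ on $e$, and $M$ for the lattice dual to $N$. Up to translation, the curves with the same graph and slopes form a cone $\sigma\subset\Q_{>0}^E$, cut out by $ng$ linear equations which say that the cycles close up. If these are independent then $\Phi$ lifts \cite{CFPU,N2}. Otherwise $\Phi$ is \emph{superabundant}. The relations among the equations are the cycles $\xi\in H_1(\Sigma;M)$ with $\<\xi(e),u(e)\>=0$ for every edge $e$ (compare \cite{N2,Ko}). We call them \emph{obstructions} and write $V$ for their rational span. An obstruction of the form $m\otimes\gamma$ is \emph{planar}: it records cycles lying in hyperplanes normal to $m$. For fixed $m\ne0$ these span a subspace $V_m\subset V$.

Katz \cite[Theorem 1.1]{K} attaches to a lift $f$ and a character $m\in M$ the function $\varphi_m$ on $\Sigma$ that measures the vanishing of $f^*(dz^m/z^m)$. He constrains these functions, deduces the necessity of Speyer's well-spacedness condition \cite{Sp}, and asks whether the constraints characterize the trivalent curves that lift \cite[Question 1.4]{K}. He also observes that they seem to detect only planar obstructions.

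The lifting problem has since been solved in genus one \cite{N1,RSW}. There are sufficient conditions for chains of cycles \cite{JR} and for certain curves of genus two \cite{LNR}, and for $n=1$ the problem has been reduced to Hurwitz theory \cite{ABBR,UZ}. These results concern planar superabundance. Non-planar obstructions first occur in genus two. Koyama \cite{Ko} found new ones in genus three and four, showed by counting dimensions that general curves of these types and of large degree do not lift, and speculated that a single condition analogous to well-spacedness governs them. We know of no earlier general condition on edge lengths in the non-planar case.

We obtain such a condition from the symmetric pairing
\[(a,b)_\xi=\<\xi(a),u(b)\>+\<\xi(b),u(a)\>\]
on oriented edges. Two vertices \emph{interact} if this pairing is non-zero on an edge at one and an edge at the other. Let $\delta(\xi)$ be the least length of a path joining interacting vertices, and call the paths attaining it \emph{critical}. On a trivalent graph, $\xi$ is \emph{well-spaced} if the number of critical paths is not one. An obstruction also has a parity, which does not depend on the edge lengths. Our main result allows vertices of any degree and genus; the definitions in that generality are in section 3.

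\begin{theorem}\label{main}
Let $f:C^*\to(\K^*)^n$ be a non-constant map of a smooth curve, with tropicalization $\Phi:\Sigma\to\R^n$.
\begin{enumerate}
\item If $\<m,\Phi\>$ is non-constant, then $\varphi_m$ is admissible for $\<m,\Phi\>$. In particular, at any point $x$ with $\varphi_m(x)>0$, the total slope of $\varphi_m$ into one component of $\{\varphi_m>\varphi_m(x)\}$ is at most its total downward slope.
\item Every obstruction is even.
\item Every obstruction $\xi$ is well-spaced, unless a vertex of positive genus lies within distance $\delta(\xi)$ of the support of $\xi$.
\end{enumerate}
\end{theorem}

Part (1) adds a combinatorial inequality to Katz's conclusions about $\varphi_m$. For trivalent graphs it is strictly stronger than his conditions on a single $\varphi_m$, and it is optimal by Theorem \ref{exact}(1). Parts (2) and (3) apply where his theorem says nothing. We prove the following converse.

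\begin{theorem}\label{converse}
Let $\Phi$ be a trivalent tropical curve, not contained in a hyperplane, all of whose obstructions are even. Choose a decomposition $V=V_0\oplus V_{m_1}\oplus\dots\oplus V_{m_k}$, where $k\ge0$ and $V_0$ is any subspace. Let $W\subset\sigma$ be the set of curves for which every element of $V_0$ is well-spaced and the composition with each $m_j$ has an admissible function. If $\Phi\in W$, and $W$ has dimension at most $\#E-ng$ near $\Phi$, then $\Phi$ lifts.
\end{theorem}

Near such a $\Phi$, the two theorems identify $W$ with the set of curves that lift. The dimension hypothesis is automatic in the next statement, which contains Speyer's theorem for trivalent curves of genus one.

\begin{corollary}\label{independent}
Let $\Phi$ be trivalent. Suppose that the lengths of the paths that are critical for some obstruction are linearly independent functions on $\sigma$. Then $\Phi$ lifts if and only if every obstruction is even and well-spaced.
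\end{corollary}

In two cases we need no hypothesis on dimension.

\begin{theorem}\label{exact}
Let $\Phi$ be trivalent.
\begin{enumerate}
\item If $n=1$, then $\Phi$ lifts if and only if it has an admissible function, and every admissible function comes from a lift.
\item If $\dim V=1$, there is a finite set $\mathcal D$ of linear functions on $\sigma$, each a sum of edge lengths, such that a curve in $\sigma$ fails to lift exactly when the minimum over $\mathcal D$ is attained just once. If the lengths of the critical paths of $\Phi$ are distinct as functions on $\sigma$, then $\Phi$ lifts if and only if its obstructions are even and well-spaced.
\end{enumerate}
\end{theorem}

Part (2) supplies the single condition that Koyama expected. When critical paths have identically equal lengths, we obtain $\mathcal D$ from an explicit power series but have no closed form for it. The last result shows that neither Katz's theorem nor ours has an unconditional converse.

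\begin{theorem}\label{counter}
There are trivalent tropical curves $\Phi_1,\Phi_2$ of genus two in $\R^3$ that do not lift, such that
\begin{enumerate}
\item $\Phi_1$ is embedded with all weights one, satisfies all conclusions of \cite[Theorem 1.1]{K}, and $\<m,\Phi_1\>$ lifts for every $m\neq0$;
\item every non-constant $\<m,\Phi_2\>$ has an admissible function, and every obstruction of $\Phi_2$ is even and well-spaced.
\end{enumerate}
\end{theorem}

Our method is to write the periods of a Mumford curve as a product of cross-ratios indexed by paths in $\Sigma$. For an obstruction $\xi$, the local factors collapse to a sign and the exponents are the numbers $(a,b)_\xi$. Speyer \cite{Sp} introduced uniformization into this problem. Product formulas for periods go back to Manin and Drinfeld \cite{MD}, and expansions in plumbing parameters are given in \cite{I,HN}. The parity condition is a relative of the sign in Nishinou's criterion for abelian surfaces \cite{N3}. That the expected dimension forces lifting is a principle we take from Eisenbud--Harris \cite{EH} and Osserman--Payne \cite{OP}. Our results on a single character make the lifting of harmonic morphisms \cite{ABBR,UZ} explicit in terms of $\varphi_m$, and are close in spirit to \cite{Ben,LNR}.

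Section 2 fixes conventions and section 3 defines the lifting conditions. Section 4 compares them with those of Speyer and Katz, and section 5 gives examples and proves Theorem \ref{counter}. Section 6 treats the functions $\varphi_m$ and section 7 proves the period formula. Theorem \ref{main} is proved in section 8 and its converses in section 9. Sections 6--9 do not use sections 4 and 5.

\section{From Curves to Graphs}

The valuation of $\K$ is normalized by $\val t=1$. Its value group is $\Q$, and it is trivial on $\C$.

A \emph{tropical curve} consists of a finite connected metric graph $\Sigma$ with legs and a continuous non-constant map $\Phi:\Sigma\to N_\R$. Each bounded edge has a length $\ell(e)\in\Q_{>0}$. Each vertex has a genus $g(v)\ge0$, and vertices of genus $0$ have degree at least $3$. Other points of $\Sigma$ have genus $0$ and degree $2$. The map $\Phi$ sends vertices to $N_\Q$ and has constant slope $u(e)\in N$, possibly zero, on each oriented edge. It is balanced: $\sum_{e\text{ at }v}u(e)=0$. We call $\Phi$ \emph{trivalent} if all vertices have degree $3$ and genus $0$. Its \emph{type} is the graph together with the slopes.

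Here a bounded edge has two orientations $e,\bar e$, a leg is oriented outward, and an edge \emph{at} $v$ is an oriented edge with tail $v$. An edge $b$ \emph{follows} a bounded edge $e$ if $b$ is at the head of $e$ and $b\ne\bar e$. An \emph{oriented path} $P=e_1\cdots e_k$, $k\ge1$, is a sequence of bounded edges, each following the one before. Repetitions are allowed. A \emph{path} is an oriented path up to reversal, and $|P|$ is its length.

A \emph{lift} of $\Phi$ is a map $f:C^*\to(\K^*)^n$, where $C^*$ is the complement in a smooth projective curve $C$ of one marked point for each leg, such that $\Sigma$ is the skeleton of $(C^*)^{\an}$ and $\Phi=\val\circ f$ on $\Sigma$. We ignore the trivial case $C^*=\G_m$. The graphs of \cite{K} are rescaled subdivisions of ours, and maps defined over $\C((t))$ are covered by extension of scalars. A rational point $x\in\Sigma$ has a residue curve $C_x$ of genus $g(x)$. Its points are the tangent directions of $C^{\an}$ at $x$, and the directions not along $\Sigma$ lead into open discs \cite{BPR}.

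\begin{construction}\label{glue}
Let $\Sigma$ have only vertices of genus $0$; here degree $2$ is permitted. For each vertex take a copy of $\PP^1$ with distinct complex points $p_e$ indexed by the edges at that vertex. Choose a formal local parameter $w_e$ over $\C$ at each $p_e$. It identifies the residue disc of $p_e$ with the open unit disc. Given $q_e=q_{\bar e}\in\K$ of valuation $\ell(e)$ for each bounded edge, remove the discs $|w_e|\le|q_e|$ and identify the remaining annuli by $w_ew_{\bar e}=q_e$. The result is a smooth proper analytic curve, hence an algebraic one. When the points $p_e$ of the legs are marked, $\Sigma$ is a skeleton of it.
\end{construction}

A set $W\subset\Q^E$ has \emph{dimension at most $d$ near $\ell$} if a neighborhood of $\ell$ in $W$ lies in finitely many affine subspaces of $\Q^E$ of dimension $d$.

\section{Lifting Conditions}

Slopes at a point are always taken in outgoing directions. For a tropical curve $\psi:\Sigma\to\R$, let $Z$ be the union of the closed edges on which $\psi$ is non-constant. For $\psi=\<m,\Phi\>$ we write $Z_m$.

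\begin{definition}
A continuous function $\varphi:\Sigma\to\R_{\ge0}$, piecewise linear with integer slopes and finitely many break points, all rational, is \emph{admissible} for $\psi$ if:
\begin{enumerate}
\item[(a)] $\varphi^{-1}(0)=Z$, and $\varphi$ has no zero slope outside $Z$;
\item[(b)] at each point $x$, the slopes of $\varphi$ sum to at most $\deg(x)+2g(x)-2$;
\item[(c)] for each $x\notin Z$ and each component $U$ of $\{\varphi>\varphi(x)\}$, the slopes at $x$ in the directions entering $U$ sum to at most $d(x)$, where $-d(x)$ is the sum of the negative slopes at $x$.
\end{enumerate}
\end{definition}

Conditions (a) and (b) correspond to conditions (1)--(3) of \cite[Theorem 1.1]{K}.

An element $\xi\in H_1(\Sigma;M)$ assigns $\xi(e)\in M$ to each oriented edge, so that $\xi(\bar e)=-\xi(e)$, $\xi$ vanishes on legs, and $\sum_{e\text{ at }v}\xi(e)=0$. Its \emph{support} is the union of the closed edges on which it is non-zero.

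\begin{definition}
We call $\xi$ an \emph{obstruction} if its support contains no vertex of positive genus and $(a,b)_\xi=0$ for all edges $a,b$, possibly equal, at a common vertex. Its \emph{parity} is
\[c(\xi)=\sum_v\sum_{i<j}\<\xi(e_i),u(e_j)\>\pmod 2,\]
where $e_1,e_2,\dots$ are the edges at $v$. The order does not matter, because $\<\xi(e_i),u(e_j)\>=-\<\xi(e_j),u(e_i)\>$.
\end{definition}

Interacting vertices, $\delta(\xi)$ and critical paths are defined as in the introduction, with $\delta(\xi)=\infty$ if no vertices interact. The \emph{matrix} of a critical path from $v$ to $v'$ has entries $(a,b)_\xi$, for $a$ at $v$ and $b$ at $v'$.

\begin{lemma}\label{matrix}
A critical path $e_1\cdots e_k$ has distinct endpoints, at least one of them in the support of $\xi$. The rows and columns of its matrix sum to zero, and the row of $e_1$ and the column of $\bar e_k$ vanish.
\end{lemma}

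\begin{proof}
The first claim is immediate and the second is balancing. The head of $e_1$ is either equal to $v'$ or joined to it by a shorter path, so it does not interact with $v'$. Hence $(e_1,b)_\xi=-(\bar e_1,b)_\xi=0$ for $b$ at $v'$. The column is treated in the same way.
\end{proof}

The matrix therefore has at least four non-zero entries. If it has exactly four, they form a $2\times2$ block.

\begin{definition}
An obstruction is \emph{well-spaced} unless it has exactly one critical path and the matrix of that path has exactly four non-zero entries.
\end{definition}

This property is invariant under scaling, so it makes sense for rational multiples of obstructions. For any $\xi\in H_1(\Sigma;M)$ put
\[r(\xi)=\big(\<\xi(e),u(e)\>\big)_{e\in E}\in\Z^E.\]
Then $\sigma$ is the set of $\ell\in\Q_{>0}^E$ with $r(\xi)\cdot\ell=0$ for all $\xi$.

\begin{lemma}\label{trivalent}
Let $\Phi$ be trivalent.
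\begin{enumerate}
\item $\xi$ is an obstruction if and only if $r(\xi)=0$. An obstruction is well-spaced if and only if the number of its critical paths is not one.
\item $V_m=m\otimes H_1(\Sigma\setminus Z_m;\Q)$.
\item If $\Phi$ is not contained in a hyperplane, every non-zero obstruction has a critical path.
\end{enumerate}
\end{lemma}

\begin{proof}
If $a,b,e$ are the edges at a vertex, balancing gives
\[(a,b)_\xi=\<\xi(e),u(e)\>-\<\xi(a),u(a)\>-\<\xi(b),u(b)\>.\]
Together with Lemma \ref{matrix} this proves (1). For (2), note that if $m$ annihilates two slopes at a vertex then it annihilates the third. For (3), choose $a$ with $\xi(a)\ne0$. The balanced function $\<\xi(a),\Phi\>$ is non-constant, so by the maximum principle it has non-zero slope on some leg $b$. Then $(a,b)_\xi=\<\xi(a),u(b)\>\ne0$.
\end{proof}

\section{Comparison to Earlier Conditions}

Let $\Phi$ be trivalent and let $\xi=m\otimes\gamma$ be a planar obstruction. Two vertices interact exactly when one lies on $\gamma$ and the other in $Z_m$. So $\xi$ is well-spaced when the shortest path from $\gamma$ to $Z_m$ is not unique, which is Speyer's condition. Moreover $\xi$ is even, since $m$ annihilates all slopes at the vertices of $\gamma$. In genus one all obstructions are planar, and distinct critical paths join the cycle to distinct vertices of the attached trees. Their lengths are independent on $\sigma$, so Corollary \ref{independent} applies.

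Besides (a) and (b), Katz's theorem has two conclusions, stated on a fine subdivision of $\Sigma$. The first is that $m\mapsto\varphi_m$ is a \emph{tropical homomorphism}: $\varphi_0=\infty$, and the minimum of $\varphi_m,\varphi_{m'},\varphi_{m+m'}$ is attained twice at each point of the bounded part. The second is \emph{ampleness}. For each bounded connected subgraph $\Gamma$ disjoint from $Z_m$, call the vertices where $\varphi_m|_\Gamma$ is least \emph{minimal}. The part of the special fiber with dual graph $\Gamma$ must carry a rational function that is non-constant exactly on the components of minimal vertices, with poles bounded by the downward slopes of $\varphi_m$ at those vertices.

\begin{proposition}\label{vacuous}
Let $\Phi$ be trivalent. If $Z_m\neq\emptyset$ and $\Sigma\setminus Z_m$ contains no cycle, then $\dist(\cdot,Z_m)$ is admissible. If no cycle of $\Sigma$ is mapped into a hyperplane, then the functions $\dist(\cdot,Z_m)$ satisfy all conclusions of \cite[Theorem 1.1]{K}.
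\end{proposition}

\begin{proof}
At a point outside $Z_m$, all slopes of the distance function are $\pm1$ and at least one is $-1$. At a point of $Z_m$, at most one direction leaves $Z_m$. This gives (a) and (b). Two directions entering the same set $U$ in (c) would give a cycle in $\Sigma\setminus Z_m$, so (c) holds.

Only finitely many sets $Z_m$ occur, so one subdivision serves for all $m$. An edge lying in one of $Z_m,Z_{m'},Z_{m+m'}$ lies in two of them, so we have a tropical homomorphism. Finally, $\Gamma$ is a tree and each minimal vertex has a downward edge. Take a function with a simple pole on each minimal component and a constant on every other component, and adjust additive constants so that they agree at the nodes.
\end{proof}

\section{New Obstructions in Genus Two}

Examples \ref{fork} and \ref{tie} prove Theorem \ref{counter}.

\begin{example}\label{fork}
In $\Z^3$ put $b_1=(1,0,0)$, $b_2=(0,1,0)$, $b_3=(-1,-1,0)$ and $b_0=(0,0,1)$. Fix $\beta\in\{1,2\}$. Join two vertices $v,v'$ by three chains $v\,x_i\,y_i\,v'$, whose successive edges have
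\[\text{slopes }\ b_i,\ \ 2b_i+b_0,\ \ -\beta b_i\qquad\text{and lengths }\ a_i,\ \ h,\ \ (a_i+2h)/\beta.\]
Attach legs of slopes $-b_i-b_0$ at $x_i$ and $(2+\beta)b_i+b_0$ at $y_i$. The positive numbers $a_1,a_2,a_3,h$ are coordinates on $\sigma$. This is a variant of the tuning fork discussed in \cite{Ko}. The $i$th chain spans the plane of $b_i$ and $b_0$, so no cycle lies in a plane. By Proposition \ref{vacuous} and Theorem \ref{exact}(1), Katz's conditions hold and $\<m,\Phi\>$ lifts for every $m\neq 0$.

The obstructions are the multiples of the cycle $\xi$ with values $(0,1,0)$, $(-1,0,0)$, $(1,-1,0)$ on the three chains. The vertices $v$ and $v'$ contribute $1$ and $\beta$ to its parity, and the others contribute $0$. So for $\beta=2$ no curve of this type lifts.

Let $\beta=1$. The first edge of one chain pairs to $\pm1$ with the middle edge of another, so $v$ interacts with each $x_i$. The vertices $x_i$ and $y_i$ do not interact. Every path other than an edge $x_iy_i$ contains an edge $vx_i$ or a longer edge $y_iv'$. Hence the critical paths are the shortest of the edges $vx_i$. By Corollary \ref{independent}, \emph{the curve lifts if and only if $\min(a_1,a_2,a_3)$ is attained at least twice}.

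All slopes are primitive. The three planes meet only along $\R b_0$, which the leg at $x_i$ crosses at $-a_ib_0$ if $\Phi(v)=0$. So for distinct $a_i$ the curve is embedded and does not lift.
\end{example}

\begin{example}\label{dumbbell}
Admissibility is stronger than Katz's conditions even for $n=1$. Take edges $x_1p$ and $x_2p$ of equal length, edges $pp'$, $p'y_1$, $p'y_2$, and a loop at each $y_i$. Let $\psi$ be constant on all of these, and attach two legs of slopes $\pm1$ at each $x_i$.

Let $\varphi$ vanish on the legs and have slope $1$ on $x_ip$, slope $3$ on $pp'$, slope $2$ on $p'y_i$, and slope $1$ from $y_i$ to the midpoint of its loop in both directions. Setting $\varphi_m=\varphi$ for all $m\ne0$ satisfies Katz's conditions. Indeed, a minimal vertex that lies on a cycle of $\Gamma$ is some $y_i$. A double pole is allowed there, so the function can take equal values at the two nodes of the loop. The other minimal vertices are handled as in Proposition \ref{vacuous}.

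But $\psi$ has no admissible function. Such a function is concave on edges by (b), so its minimum on each loop is attained only at $y_i$. By (c) its slope along $p'y_i$ is everywhere at least $2$. By (b) at $p'$ its slope along $pp'$ is at least $3$, and by (b) at $x_i$ its slope along $x_ip$ is at most $1$. This contradicts (c) at $p$.
\end{example}

\begin{example}\label{tie}
Take a triangle $\gamma$ with two sides of length $1$ leaving a vertex $v$ with slopes $(\pm1,-1,0)$, and third side of slope $(1,0,0)$ and length $2$. Join $v$ to a vertex $p$ by an edge of slope $(0,2,0)$. Form a second cycle $\gamma'$ from edges $px_1,px_2,x_1y,x_2y$ with slopes
\[(1,1,0),\quad(-1,1,0),\quad(-1,0,1),\quad(1,0,2)\]
and lengths $3,3,4,2$. Balance each vertex other than $v$ and $p$ with a leg.

The cycle $\gamma'$ spans $\R^3$, so the obstructions are the multiples of $\xi=m\otimes\gamma$ with $m=(0,0,1)$. This is even, and it has two critical paths $P_i=vpx_i$. An admissible function for the non-zero multiples of $m$ has slope $1$ on $x_ip$ and slope $2$ on $pv$, and grows like the distance from $v$ on the triangle and its legs. Proposition \ref{vacuous} gives admissible functions for the other characters.

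Suppose that the curve lifts, and use the notation of Proposition \ref{series}. The period of $(0,1,0)\otimes\gamma'$ is $1$, so $q_{px_1}/q_{px_2}$ has residue $\pm1$. Since $c_{P_1}(\xi)=\pm1$ and $c_{P_2}(\xi)=\pm2$, the residue of $F_\xi(q)/q^{P_1}$ is $\pm1\pm2\ne0$. Thus $\per_\xi\ne1$, contradicting Lemma \ref{criterion}.
\end{example}

\section{Vanishing Functions}

For a point of $\PP^{1,\an}$ that is not a $\K$-point, let $\rho$ denote its distance from the line joining $0$ and $\infty$. The function $\rho$ is invariant under multiplication by $\K^*$. The next statement allows multivalued functions, for use in section 9.

\begin{proposition}\label{admissible}
Let $C^*$ have skeleton $\Sigma$. Let $\theta$ be an invertible analytic function on the universal cover of $(C^*)^{\an}$, meromorphic at the punctures, which deck transformations multiply by constants $\chi(\gamma)$ of valuation $0$. Suppose that $\psi=\val\theta$ is non-constant on $\Sigma$ and that $\chi$ is trivial on $H_1(\Sigma\setminus Z;\Z)$. Then $\varphi=\rho\circ\theta$ is admissible for $\psi$, and $\varphi(x)$ is the order of vanishing of $d\theta/\theta$ along $C_x$.
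\end{proposition}

\begin{proof}
We use the standard fact \cite{ABBR,BPR} that $\theta$ is piecewise linear along $\Sigma$, with rational break points, and that in the direction $p\in C_x$ it expands lengths by the ramification index at $p$ of the induced map of residue curves.

Let $x$ be rational and $h=\varphi(x)$. Near $x$ we can write $\theta=cG$ if $h=0$, and $\theta=c(1+t^hG)$ if $h>0$, where $c\in\K^*$ and $G$ has non-constant reduction $\widetilde G$ on $C_x$. Since $\theta$ is invertible on the discs attached at $x$, the poles of $\widetilde G$ are directions along $\Sigma$. So are its zeros if $h=0$, and in that case $x\in Z$. If $h>0$, then $\psi$ is constant near $x$, so $x\notin Z$. In that case $\varphi$ has slope $-k$ at a pole of $\widetilde G$ of order $k$, and slope $k$ at any other point of ramification index $k$. This proves (a), and shows that $d(x)=\deg\widetilde G$ when $h>0$.

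The reduction $\omega$ of $t^{-h}d\theta/\theta$ is $d\widetilde G/\widetilde G$ or $d\widetilde G$. It is non-zero, which proves the last assertion. It is regular at the directions not along $\Sigma$, and the slope of $\varphi$ in a direction $p$ along $\Sigma$ is $1+\ord_p\omega$. As $\omega$ has degree $2g(x)-2$, we obtain (b).

Two directions at $x\notin Z$ that enter the same component $U$ of $\{\varphi>h\}$ are the ends of a loop at $x$ whose interior lies in $U$. Since $\chi$ is trivial on this loop, $\theta$ maps it to a loop at $\theta(x)$ whose interior lies in $\{\rho>h\}$, and so avoids $\theta(x)$. As $\PP^{1,\an}$ is a tree, the two directions have the same image. Thus all directions entering $U$ lie in one fiber of $\widetilde G$, and their ramification indices sum to at most $\deg\widetilde G$. This is (c).
\end{proof}

\begin{proof}[Proof of Theorem \ref{exact}(1)]
Necessity is the case $\chi=1$ of the proposition. Conversely, let $\varphi$ be admissible for $\psi=\Phi$. Let $0=h_0<\dots<h_s$ be its values at vertices and break points, and subdivide $\Sigma$ wherever one of these values is taken outside $Z$. A bounded edge not in $Z$ now joins consecutive levels, and $\varphi$ increases along every leg not in $Z$.

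Assign distinct complex numbers $a_U$ to the components $U$ of the sets $\{\varphi>h_j\}$. Put $c_U=1$ if $j=0$. If $j>0$ put $c_U=c_{U'}+a_Ut^{h_j}$, where $U'$ is the component of $\{\varphi>h_{j-1}\}$ containing $U$. For each vertex $v$ we choose points $p_e$ and functions $G_v\in\C(z)$ and $f_v\in\K(z)$.

If $v\in Z$, let $G_v$ have divisor $\sum u(e)[p_e]$. At most one edge $e$ at $v$ is not in $Z$. If there is one, $G_v$ is unramified at $p_e$, the slope of $\varphi$ on $e$ is $1$ by (a) and (b), and we scale so that $G_v(p_e)=1$. Put $f_v=t^{\psi(v)}G_v$.

If $v\notin Z$, we require $G_v$ to have a pole of order $k$ at $p_e$ when $\varphi$ has slope $-k<0$ on $e$, and no other poles. When $e$ enters $U$ with slope $k>0$, we require $G_v-a_U$ to vanish to order exactly $k$ at $p_e$. Put $d=d(v)$, which is positive by (a) and (c). If at most one edge ascends, such a function exists because $k\le d$. Otherwise two edges ascend, with slopes $k_1,k_2$ into $U_1,U_2$, and we place the three points at $0,1,\infty$. If $U_1=U_2$, then $k_1+k_2\le d$ by (c), and we take
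\[G_v=a_{U_1}+z^{k_1}(1-z)^{k_2}(2-z)^{d-k_1-k_2}.\]
If $U_1\ne U_2$, then $k_1+k_2\le d+1$ by (b), and we take
\[G_v=a_{U_1}+\kappa\int_0^z y^{k_1-1}(1-y)^{k_2-1}(2-y)^{d+1-k_1-k_2}\,dy.\]
The integral is positive at $z=1$, so some $\kappa\neq0$ gives $G_v(1)=a_{U_2}$. Put $f_v=t^{\psi(v)}(c_{U'}+t^{h_j}G_v)$, where $h_j=\varphi(v)$ and $U'$ is the component of $\{\varphi>h_{j-1}\}$ containing $v$.

Choose $w_e$ so that $G_v-G_v(p_e)$, or $G_v$ itself at a pole, is a power of $w_e$. Apply Construction \ref{glue} with $q_e=t^{\ell(e)}$. On the annulus of an edge $e$ from $v$ to $v'$ in $Z$, both $f_v$ and $f_{v'}$ equal $t^{\psi(v)}w_e^{u(e)}$. If instead $e$ ascends into $U$ with slope $k$, then
\[f_v=t^{\psi(v)}\big(c_U+t^{\varphi(v)}w_e^k\big)=t^{\psi(v')}\big(c_U+t^{\varphi(v')}w_{\bar e}^{-k}\big)=f_{v'}.\]
So the $f_v$ glue to a rational function $f$. For $v\notin Z$ we have $|t^{\varphi(v)}G_v|<1$ on the retained part of $\PP^1$, because $\varphi\ge0$. Hence $f$ is invertible away from the marked points, $\val f=\psi$, and $\rho\circ f=\varphi$.
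\end{proof}

\section{Periods of Mumford Curves}

Let $C^*$ be a curve whose skeleton $\Sigma$ has only vertices of genus $0$. By Mumford uniformization \cite{GP}, $(C^*)^{\an}=\Omega/\Pi$, where $\Pi=\pi_1(\Sigma)$ acts by M\"obius transformations and $\Omega$ is the complement in $\PP^{1,\an}$ of a compact set $L\subset\PP^1(\K)$. This set consists of the limit points and the preimages of the marked points. The universal cover $T$ of $\Sigma$ is the tree spanned by $L$, and $L$ is its set of ends.

For divisors $A,B$ of degree zero on $\PP^1$ with disjoint supports, put
\[\{A,B\}=\prod_{x,y}(x-y)^{A(x)B(y)}.\]
This is symmetric and M\"obius invariant, and it is the value on $A$ of any function with divisor $B$. If the line from $x$ to $x'$ and the line from $y$ to $y'$ are at distance $s>0$, then
\begin{equation}\label{cross}
\val\big(\{[x]-[x'],[y]-[y']\}-1\big)=s.
\end{equation}

For each bounded oriented edge $e$ of $\Sigma$, choose an edge $Re$ that follows it, and lift these choices to $T$. For an oriented edge $e$ of $T$, let $x(e)\in L$ be the end reached along $e,Re,R^2e,\dots$, stopping if we enter a leg. Thus $x(e)=x(Re)$.

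A \emph{flow} is an integer-valued function $\mu$ on the oriented edges of $\Sigma$, including legs, that is antisymmetric and sums to zero at each vertex. Elements of $H_1(\Sigma;\Z)$ are flows, and so is $\<m,u\>$. For a vertex $v$ and a bounded edge $e$ of $T$, define divisors of degree zero by
\[\Delta_\mu(v)=\sum_{b\text{ at }v}\mu(b)[x(b)],\qquad
\Delta_\mu(e)=\sum_{b\text{ follows }e}\mu(b)\big([x(b)]-[x(e)]\big).\]
Fix $v$. The formula
\begin{equation}\label{theta}
\theta_\mu(A)=\{A,\Delta_\mu(v)\}\prod_{e\text{ bounded, pointing away from }v}\{A,\Delta_\mu(e)\},
\end{equation}
for $A$ of degree zero, defines up to a scalar an invertible analytic function $\theta_\mu$ on $\Omega$. Indeed, the product converges by \eqref{cross}. The partial product over a finite subtree containing $v$ has divisor $\sum\mu(b)[x(b)]$, summed over the edges leaving the subtree. Hence $\theta_\mu$ does not depend on $v$, it is meromorphic at the punctures, and $\val\theta_\mu$ has slope $\mu(e)$ along $e$. An invertible function on $\Omega$ is determined up to a scalar by these slopes \cite{P}.

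It follows that $\per(\mu,\gamma)=\theta_\mu(\gamma z)/\theta_\mu(z)$ is a constant, multiplicative in $\mu$ and in $\gamma\in H_1(\Sigma;\Z)$. Given slopes $u$ and $\xi=\sum m_i\otimes\gamma_i$, we put $\per_\xi=\prod_i\per(\<m_i,u\>,\gamma_i)$.

\begin{lemma}\label{criterion}
A tropical curve $\Phi:\Sigma\to N_\R$ has a lift with source $C^*$ if and only if $\per_\xi=1$ for all $\xi\in H_1(\Sigma;M)$.
\end{lemma}

\begin{proof}
For a lift $f$, the pullback of $f^*z^m$ to $\Omega$ is an invariant scalar multiple of $\theta_{\<m,u\>}$. Conversely, if the periods are trivial then the functions $\theta_{\<m,u\>}$, for $m$ in a basis of $M$, descend to units on $C^*$. After scaling by powers of $t$ they are the coordinates of a lift.
\end{proof}

For each bounded oriented edge $e$ of $T$ choose, equivariantly, a coordinate $w_e$ on $\PP^1$ with divisor $[x(e)]-[x(\bar e)]$. Then $q_e=w_ew_{\bar e}$ is a constant. Let $\theta_v$ be a rational function with divisor $\Delta_\mu(v)$, and put
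\[\kappa_v(\mu,\gamma)=\prod_{e\text{ bounded, at }v}\Big(\big(\theta_vw_e^{-\mu(e)}\big)(x(e))\Big)^{\gamma(e)}.\]
In the products below, each vertex, edge or path of $\Sigma$ is represented by one lift to $T$.

\begin{proposition}\label{formula}
For a flow $\mu$ and $\gamma\in H_1(\Sigma;\Z)$,
\[\per(\mu,\gamma)=\prod_v\kappa_v(\mu,\gamma)\prod_{e\in E}q_e^{\mu(e)\gamma(e)}\prod_{e_1\cdots e_k}\{\Delta_\gamma(\bar e_1),\Delta_\mu(e_k)\},\]
where the last product is over the oriented paths of $\Sigma$.
\end{proposition}

\begin{proof}
Choose equivariantly a point $z_e=z_{\bar e}\in\Omega(\K)$ that retracts to the interior of each bounded edge $e$. Put
\[A(v)=\sum_{e\text{ at }v}\gamma(e)[z_e],\qquad B(e)=\gamma(e)\big([z_e]-[x(e)]\big),\]
where legs contribute zero. Then $\per(\mu,\gamma)=\prod_v\theta_\mu(A(v))$, since for a closed walk $\gamma$ the right side telescopes to $\theta_\mu(\gamma z_e)/\theta_\mu(z_e)$. Expanding the factor of $v$ by \eqref{theta} at $v$ gives
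\[\per(\mu,\gamma)=\prod_v\theta_v(A(v))\prod_{P=e_1\cdots e_k}\{A(v_P),\Delta_\mu(e_k)\},\]
where $v_P$ is the tail of $e_1$. Now
\[A(v_P)=\Delta_\gamma(\bar e_1)-B(\bar e_1)+\sum_{a\text{ follows }\bar e_1}B(a).\]
Put $y(P)=\{B(\bar e_1),\Delta_\mu(e_k)\}$. By \eqref{cross}, $y(P)\to1$ as $|P|\to\infty$, so we may rearrange the product. The term $B(a)$ contributes $y(\bar aP)$, and each oriented path with at least two edges has the form $\bar aP$ exactly once. Hence all factors $y(P)^{\pm1}$ cancel, except for $y(\bar e)^{-1}$ with $e$ a single bounded oriented edge.

If $e$ is at $v$, then $G=\theta_vw_e^{-\mu(e)}$ has divisor $\Delta_\mu(\bar e)$. Therefore $y(\bar e)=\big(G(z_e)/G(x(e))\big)^{\gamma(e)}$, and
\[\theta_v(z_e)^{\gamma(e)}\,y(\bar e)^{-1}=w_e(z_e)^{\mu(e)\gamma(e)}\,G(x(e))^{\gamma(e)}.\]
The second factors on the right multiply to $\prod_v\kappa_v$. The first factors for $e$ and $\bar e$ multiply to $q_e^{\mu(e)\gamma(e)}$.
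\end{proof}

For a path $P=e_1\cdots e_k$, an edge $a\ne R\bar e_1$ following $\bar e_1$, and an edge $b\ne Re_k$ following $e_k$, put
\[[a,P,b]=\big\{[x(a)]-[x(\bar e_1)],\,[x(b)]-[x(e_k)]\big\}.\]
This is unchanged if we reverse $P$ and exchange $a$ and $b$. By \eqref{cross},
\begin{equation}\label{length}
\val\log[a,P,b]=|P|.
\end{equation}
Let $\kappa(\xi)$ denote the product of the vertex factors in $\per_\xi$. Combining the two orientations of each path in Proposition \ref{formula}, we get
\begin{equation}\label{tensor}
\per_\xi=\kappa(\xi)\,q^{r(\xi)}\prod_{P}\prod_{a,b}[a,P,b]^{(a,b)_\xi}.
\end{equation}

\begin{lemma}\label{sign}
If $\xi$ is an obstruction, then $r(\xi)=0$ and $\kappa(\xi)=(-1)^{c(\xi)}$.
\end{lemma}

\begin{proof}
The first claim says that $(e,e)_\xi=0$. In a coordinate $z$ with $\infty\notin L$, a vertex with edges $e_1,e_2,\dots$ contributes
\[\prod_{e_i\text{ bounded}}\Big(\frac{dz}{dw_{e_i}}(x(e_i))\Big)^{\<\xi(e_i),u(e_i)\>}\prod_{i\ne j}\big(x(e_i)-x(e_j)\big)^{\<\xi(e_i),u(e_j)\>}\]
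to $\kappa(\xi)$. The matrix $\<\xi(e_i),u(e_j)\>$ is alternating, so this equals $\prod_{i<j}(-1)^{\<\xi(e_i),u(e_j)\>}$.
\end{proof}

Now let $\Sigma$ be trivalent. Each path has just one pair $a,b$, and we write $[P]=[a,P,b]$ and $c_P(\xi)=(a,b)_\xi$. If $e$ is at $v$, then $x(e)$ and $x(\bar e)=x(R\bar e)$ are two of the three points $x(b)$ with $b$ at $v$. We normalize $w_e$ to equal $1$ at the third. The resulting constants $q_e$ are the \emph{parameters} of $C^*$. Write $q^P=q_{e_1}\cdots q_{e_k}$, and let $\mathfrak m$ be the ideal generated by the variables in $\Z[[q]]=\Z[[q_e:e\in E]]$.

\begin{proposition}\label{series}
The parameters of the curves with trivalent skeleton $\Sigma$ are exactly the tuples $q$ with $\val q_e=\ell(e)$. Each $[P]$ is given by a series in $1\pm q^P(1+\mathfrak m)$, and $\kappa(\xi)$ is a sign. Both are independent of $q$ and of the edge lengths. Thus
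\[\per_\xi=\kappa(\xi)\,q^{r(\xi)}\exp F_\xi(q),\qquad F_\xi=\sum_Pc_P(\xi)\log[P]\in\Q[[q]].\]
\end{proposition}

\begin{proof}
We have $|w_e|=1$ at the tail of $e$ and $|w_{\bar e}|=1$ at its head, so $\val q_e=\ell(e)$. Conversely, given $q$, apply Construction \ref{glue} with M\"obius coordinates $w_e$ equal to $0$, $\infty$, $1$ at $p_e$, $p_{R\bar e}$ and the third point. The universal cover is glued from the same pieces along $T$. The gluing maps identify all its copies of $\PP^1$ with a single one, and this gives the uniformization. They identify $p_e$ with $p_{Re}$, so $p_e=x(e)$ and the parameters are the given ones.

At a vertex, the coordinates $w_e$ differ by M\"obius transformations permuting $0,1,\infty$, and we may take $\theta_v$ to be a monomial in $w_e$ and $1-w_e$. So each $\kappa_v$ is a sign that does not depend on $q$.

For $P=e_1\cdots e_k$, the coordinate $w_{e_k}$ takes the values $q_{e_k}$ and $0$ at $x(b)$ and $x(e_k)$. Moreover $w_{e_{i-1}}=q_{e_{i-1}}\alpha_i(w_{e_i})$, where $\alpha_i$ permutes $0,1,\infty$ and $\alpha_i(0)\ne\infty$. Such an $\alpha_i$ lies in $\Z[[w]]$ and has derivative $\pm1$ at $0$. By induction, the values of $w_{e_1}$ at the two points lie in $\mathfrak m$ and their difference lies in $\pm q^P(1+\mathfrak m)$. Finally,
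\[[P]=\frac{1-w_{e_1}(x(b))}{1-w_{e_1}(x(e_k))}.\qedhere\]
\end{proof}

\section{Proof of the Lifting Conditions}

We prove Theorem \ref{main}. Part (1) is Proposition \ref{admissible} applied to $f^*z^m$. For the other parts, let $\xi$ be an obstruction, and suppose first that all vertices have genus $0$. Lemmas \ref{criterion} and \ref{sign} and formula \eqref{tensor} give
\[(-1)^{c(\xi)}\prod_P\prod_{a,b}[a,P,b]^{(a,b)_\xi}=1.\]
Each $[a,P,b]$ has residue $1$, so $\xi$ is even. Taking logarithms,
\begin{equation}\label{sum}
\sum_P\sum_{a,b}(a,b)_\xi\log[a,P,b]=0.
\end{equation}
Suppose that $\xi$ is not well-spaced, and let $e_1\cdots e_k$ be its critical path. By Lemma \ref{matrix}, we can choose $R$ so that $R\bar e_1$ and $Re_k$ index a row and a column of the non-zero $2\times2$ block of its matrix. The path then contributes exactly one non-zero term to \eqref{sum}, of valuation $\delta(\xi)$ by \eqref{length}. Every other non-zero term comes from a longer path and has larger valuation. This is a contradiction.

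In general, remove the vertices of positive genus from $\Sigma$. Let $\Sigma'$ be a component of what remains that meets the support of $\xi$, and let $\xi'$ be the part of $\xi$ supported on it. Cut off the legs and open-ended edges of $\Sigma'$ at rational points, to obtain a compact graph $\Gamma$. Its preimage in $C^{\an}$ under the retraction is an affinoid $X$. Attaching an open disc at each cut embeds $X$ in a Mumford curve $C'$.

By Runge's theorem \cite[\S3.5]{Ra}, the rational functions on $C'$ without poles in $X$ are dense in $\mathcal O(X)$. So for each coordinate $f_j$ of $f$ there is a rational function $f'_j$ on $C'$ with $|f_j'/f_j-1|<1$ on $X$. Mark the zeros and poles of the $f'_j$, and a point in each attached disc. The tropicalization $\Phi'$ of $f'$ agrees with $\Phi$ on $\Gamma$. Its graph is $\Gamma$ with trees attached at the cuts, and all its vertices have genus $0$. The cycle $\xi'$ is an obstruction for $\Phi'$, with the same parity as for $\Phi$. Hence each $\xi'$ is even, and so is their sum $\xi$.

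Finally, suppose that $\xi$ is not well-spaced and that no vertex of positive genus lies within distance $\delta(\xi)$ of its support. The critical path has an endpoint in the support, so it lies in some $\Sigma'$. Make the cuts at distance greater than $\delta(\xi)$ from the support. The same path is then the only critical path of $\xi'$ for $\Phi'$, and it has the same matrix. This contradicts the case already proved.\qed

\section{Proof of the Converse}

Throughout this section $\Phi$ is trivalent, with edge lengths $\ell_0$. If $c_P(\xi)\ne0$ for an obstruction $\xi$, then the ends of $P$ interact. If $P$ is critical, then $c_P(\xi)\ne0$ by Lemma \ref{matrix}. So the critical paths are the shortest paths with $c_P(\xi)\ne0$.

\begin{lemma}\label{linear}
Let $V_0\subset V$ be a subspace, and let $S$ be a finite set of paths containing the critical paths of all its elements. Regard each $c_P$ as a linear form on $V_0$. The following are equivalent.
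\begin{enumerate}
\item Every element of $V_0$ is well-spaced.
\item For each $P\in S$, the form $c_P$ lies in the span of the $c_Q$ with $Q\in S\setminus\{P\}$ and $|Q|\le|P|$.
\item There is $y\in\K^S$ with $\sum_{P\in S}y_Pc_P=0$ and $\val y_P=|P|$ for all $P$.
\end{enumerate}
\end{lemma}

\begin{proof}
If (2) fails for $P$, then some $\xi\in V_0$ is annihilated by these $c_Q$ but not by $c_P$. Its only critical path is $P$, so (1) fails. Given (2), choose for each $P$ a rational relation $y^{(P)}$ among the forms that involves $c_P$ and no longer path. Then $y=\sum_P\lambda_Pt^{|P|}y^{(P)}$ satisfies (3) for general $\lambda_P\in\C$. Given (3), the least valuation of a non-zero term in $\sum y_Pc_P(\xi)=0$ cannot be attained just once, which gives (1).
\end{proof}

\begin{lemma}\label{finite}
Let $O\subset\R^a$ be open, and let $Y\subset\val^{-1}(O)\subset(\G_m^a)^{\an}$ be the zero locus of $a-d$ analytic functions. Let $H:Y\to(\G_m^d)^{\an}$ be a morphism and $\nu\in O\cap\Q^a$. Suppose that
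\[\{y\in Y(\K):\val H(y)=0\}=\{y\in Y(\K):\val y=\nu\}\ne\emptyset.\]
Then $H(y)=(1,\dots,1)$ for some $y$ in this set.
\end{lemma}

\begin{proof}
Let $\mathbb U=\val^{-1}(0)\subset(\G_m^d)^{\an}$, an irreducible affinoid of dimension $d$. The sets $H^{-1}(\mathbb U)$ and $Y_\nu=Y\cap\val^{-1}(\nu)$ are closed strictly analytic domains in $Y$ with the same $\K$-points. These points are dense \cite[2.1.15]{Ber}, so the two sets coincide. Since $Y$ has no boundary, neither has $H$, nor its base change $Y_\nu\to\mathbb U$ \cite[3.1.3]{Ber}. A morphism of affinoids without boundary is finite \cite[2.5.13]{Ber}. By Krull's theorem $\dim Y_\nu\ge d$. So the image of $Y_\nu$ is Zariski closed of dimension $d$, and is all of $\mathbb U$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{converse}]
Put $s=\dim V$. The obstructions form a saturated sublattice of $H_1(\Sigma;M)$. Let $\zeta_1,\dots,\zeta_{ng-s}$ be a basis of a complement. Since all obstructions are even, Lemmas \ref{criterion} and \ref{sign} and Proposition \ref{series} show that $\Phi$ lifts exactly when there is a $q$ with $\val q=\ell_0$ and
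\begin{equation}\label{system}
\per_{\zeta_i}(q)=1\ \text{ for all }i,\qquad F_\xi(q)=0\ \text{ for all }\xi\in V.
\end{equation}
We will solve the equations of each summand of $V$ separately, and then use Lemma \ref{finite} to make the solutions agree.

By Lemma \ref{trivalent}(3), there are paths $P_i$ whose forms $c_{P_i}$ are a basis of the dual of $V_0$. Let $S$ be the finite set of paths that are no longer, at $\ell_0$, than the longest $P_i$; it is empty if $V_0=0$. On a small neighborhood $O\subset\R_{>0}^E$ of $\ell_0$, each path outside $S$ is longer than all the $P_i$. In particular, throughout $O$ the set $S$ contains the critical paths of all elements of $V_0$. For $P\notin S$ write $c_P=\sum_ia_{P,i}c_{P_i}$ on $V_0$, with $a_{P,i}\in\Q$. Put
\[\Lambda_{P_i}=\log[P_i]+\sum_{P\notin S}a_{P,i}\log[P],\]
and $\Lambda_P=\log[P]$ for the other $P\in S$. Then $F_\xi=\sum_{P\in S}c_P(\xi)\Lambda_P$ for $\xi\in V_0$. If $\val q\in O$, then $\val\Lambda_P(q)$ is the length of $P$ for the edge lengths $\val q$.

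By the dimension hypothesis, a general linear map $\lambda:\Z^E\to\Z^{\#E-ng}$ has the following property after we shrink $O$: the only $\ell\in W\cap O$ with $\lambda(\ell)=\lambda(\ell_0)$ is $\ell_0$. Write $q^\lambda$ for the corresponding monomial map.

Let $Y$ be the space of tuples $(q,q^{(1)},\dots,q^{(k)},y)$, with $q,q^{(j)}\in\val^{-1}(O)$ and $y\in(\G_m^S)^{\an}$, such that
\[F_\xi(q^{(j)})=0\ \text{ for }\xi\in V_{m_j},\qquad\sum_{P\in S}y_Pc_P(\xi)=0\ \text{ for }\xi\in V_0.\]
These are $s$ equations in $a=(k+1)\#E+\#S$ variables. The map
\[H=\Big(\big(\per_{\zeta_i}(q)\big)_i,\ \big(q^{(j)}_e/q_e\big)_{j,e},\ \big(y_P/\Lambda_P(q)\big)_P,\ t^{-\lambda(\ell_0)}q^\lambda\Big)\]
has $(ng-s)+k\#E+\#S+(\#E-ng)=a-s$ invertible components. Let $\nu$ consist of $k+1$ copies of $\ell_0$ and the lengths at $\ell_0$ of the paths in $S$.

Consider a $\K$-point of $Y$ with $\val H=0$, and put $\ell=\val q$. Then $\ell\in\sigma$, $\val q^{(j)}=\ell$, and $\val y_P$ is the length of $P$ at $\ell$. By Lemma \ref{linear}, all elements of $V_0$ are well-spaced at $\ell$. On a curve with parameters $q^{(j)}$, the multipliers of $\theta_{\<m_j,u\>}$ have valuation $0$ because $\ell\in\sigma$. They are trivial on $H_1(\Sigma\setminus Z_{m_j};\Z)$ by the equations of $Y$ and Lemma \ref{trivalent}(2). So Proposition \ref{admissible} provides an admissible function for $m_j$. Thus $\ell\in W\cap O$ and $\lambda(\ell)=\lambda(\ell_0)$. It follows that $\ell=\ell_0$ and that our point has valuation $\nu$.

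Conversely, every point of valuation $\nu$ has $\val H=0$. Such $\K$-points exist on $Y$: take $q=t^{\ell_0}$, take $y$ from Lemma \ref{linear}, and let $q^{(j)}$ be the parameters of a lift of $\<m_j,\Phi\>$, which exists by Theorem \ref{exact}(1). Lemma \ref{finite} now gives a point of valuation $\nu$ with $H=1$. There $q^{(j)}=q$ and $y_P=\Lambda_P(q)$, so $q$ solves \eqref{system}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{independent}]
Necessity is Theorem \ref{main}. For sufficiency, replace $N$ by the saturated sublattice spanned by the slopes. This changes neither $\sigma$ nor the pairings and parities that occur, so we may assume that $\Phi$ is not contained in a hyperplane. Take $V_0=V$.

Let $\mathcal P$ be the set of paths that are critical for some obstruction at $\ell_0$. Near $\ell_0$ all critical paths lie in the finite set $S$ above, and strict inequalities between lengths of paths in $S$ persist. So they all lie in $\mathcal P$. For $\ell\in W$ near $\ell_0$, sort $\mathcal P$ into $p$ blocks of equal length at $\ell$, in increasing order. By Lemma \ref{linear}(2), each block raises the rank of the forms $c_P$ by less than its size. The total rank is $s=\dim V$, so $s\le\#\mathcal P-p$. By the hypothesis on lengths, the equalities within the blocks impose $\#\mathcal P-p$ independent conditions on $\sigma$. Since $\dim\sigma=\#E-ng+s$, Theorem \ref{converse} applies.
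\end{proof}

\begin{proof}[Proof of Theorem \ref{exact}(2)]
Let $\xi$ generate the lattice of obstructions. If it is odd, no curve lifts, and we let $\mathcal D$ consist of one function. Otherwise $\ell\in\sigma$ lifts exactly when \eqref{system} has a solution of valuation $\ell$. The vectors $r(\zeta_i)$ are independent, so there are $\beta_i\in\Q^E$ with $r(\zeta_j)\cdot\beta_i=\delta_{ij}$. The substitution
\[z_e=q_e\exp\Big(\sum_i\beta_{i,e}F_{\zeta_i}(q)\Big)\]
is an automorphism of $\Q[[q]]$, and it induces a valuation-preserving bijection of the open unit polydisc. It turns the equations $\per_{\zeta_i}=1$ into $z^{r(\zeta_i)}=\kappa(\zeta_i)$. These define a finite non-empty union of cosets $\tau\mathbb T$, where $\tau\in(\C^*)^E$ and $\mathbb T$ is the subtorus whose rational cocharacter space is spanned by $\sigma$.

Write $F_\xi$ as a series in $z$, restrict it to each coset, and multiply the results. We obtain a series $\Psi$ in characters of $\mathbb T$, with complex coefficients and with exponents represented in $\Z_{\ge0}^E$. The curve $\ell$ fails to lift exactly when $\Psi$ has no zero on the affinoid $\{\val z=\ell\}$ in $\mathbb T$. This means that $\Psi$ is a unit there, that is, it has a unique term of least valuation. By Dickson's lemma, $\Psi$ has a finite set $\mathcal D$ of exponents from which each other exponent is obtained by adding a non-zero element of $\Z_{\ge0}^E$. The set $\mathcal D$, empty if $\Psi=0$, has the required property.

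Finally, as a series in $z$, the terms of $F_\xi$ of least valuation at $\ell_0$ are the $\pm c_P(\xi)z^P$ with $P$ critical. If the lengths of these paths are distinct functions on $\sigma$, then the $z^P$ are distinct characters of $\mathbb T$, so the terms do not combine on any coset. Hence $\Phi$ lifts if and only if the number of critical paths is not one.
\end{proof}

\end{document}
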